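\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Uniqueness and non-uniqueness]{Uniqueness and non-uniqueness for nonlocal doubly nonlinear parabolic equations with measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniqueness for nonlocal doubly nonlinear parabolic equations whose kernel is merely measurable in space and time. For all $p>1$, $q>0$ and $s\in(0,1)$, we prove Kato's inequality for local weak solutions of arbitrary sign. As a consequence, the Cauchy--Dirichlet problem in a Lipschitz domain is well posed and satisfies the comparison principle if the exterior datum vanishes or, more generally, has finite flux. For arbitrary exterior data we find the exact threshold. Uniqueness holds if $sp\le1$. If $sp>1$ and $q\ne1$, there is a kernel for which two different solutions have zero initial datum and the same time-independent exterior datum.
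\end{abstract}

\maketitle

\section{Introduction}

Fix $p>1$, $q>0$, $s\in(0,1)$, a bounded open set $E\subset\R^N$ and $T>0$, and write $E_T=E\times(0,T)$. This paper concerns the uniqueness of weak solutions to
\begin{equation}\label{eq}
\partial_t\big(|u|^{q-1}u\big)+\LL u=0\quad\text{in }E_T,
\end{equation}
where
\[
\LL u(x,t)=\mathrm{P.V.}\int_{\R^N}K(x,y,t)|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,dy .
\]
All that we require of the kernel is measurability and, for some $\Lambda\ge1$,
\begin{equation}\label{ker}
\Lambda^{-1}|x-y|^{-N-sp}\le K(x,y,t)=K(y,x,t)\le\Lambda|x-y|^{-N-sp}.
\end{equation}

Uniqueness is a classical difficulty already for the local model
\[
\partial_t(|u|^{q-1}u)-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0 .
\]
The diffusion term is monotone against $u-v$, whereas the time derivative has to be tested with a function of $|u|^{q-1}u-|v|^{q-1}v$. Bamberger \cite{B77} and Alt--Luckhaus \cite{AL83} obtained uniqueness when the time derivative is integrable. Otto \cite{O96} removed this assumption by doubling the time variable, see also \cite{C99}. Doubling compares the equation at two different times, and it is not available when the coefficients are only measurable in $t$. Time-dependent boundary data are a further obstacle, for which we refer to \cite{LL22,BS24,BDG23}.

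For \eqref{eq}, the a priori theory under the sole assumption \eqref{ker} has grown quickly. Shang--Zhang \cite{SZ26} proved local boundedness, integral Harnack estimates and extinction bounds in the fast diffusion range. Savchenko--Skrypnik--Yevgenieva obtained Harnack inequalities \cite{SSYa,SSYb} and continuity results \cite{SSYc}. Much less is known about uniqueness. For $q=1$ it follows from monotonicity \cite{MRT16,V16}, and the fractional porous medium equation was treated in \cite{PQRV12}. Existence for the doubly nonlinear prototype was proved in \cite{KMNY24}. The closest result to ours is the recent comparison principle of Strunk \cite{S26}. It applies to time-independent kernels and to nonnegative solutions, one of which does not depend on time outside $E$. The restriction on the kernel has consequences: it is the only reason why the fast diffusion Harnack inequality of Cassanello--De Filippis--Stanko \cite{CDS26} is stated for time-independent kernels.

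We consider the Cauchy--Dirichlet problem
\begin{equation}\label{CD}
\begin{cases}
\partial_t(|u|^{q-1}u)+\LL u=0&\text{in }E_T,\\
u=g&\text{in }(\R^N\setminus E)\times(0,T),\\
u(\cdot,0)=u_0&\text{in }E.
\end{cases}
\end{equation}
The case $g=0$ is the problem whose extinction time is estimated in \cite{SZ26}. We show that it is well posed for all exponents, all kernels \eqref{ker} and data of any sign. We also determine the exact range of exponents in which uniqueness holds for every $g$.

The main difficulty lies at the level $u=0$, where the time nonlinearity degenerates. Approximating the $L^1$ distance of two solutions produces an error of the size of the flux that reaches this level through arbitrarily short jumps. In a local equation all of the flux is of this kind. We prove that for \eqref{eq} none of it is: mass passes from $\{u>0\}$ to $\{u\le0\}$ only by jumps of positive length. No boundedness or continuity of $u$ is used, so the subcritical range is included. At $\partial E$ the picture changes if $sp>1$. There, an oscillating kernel can pump mass into $E$ through infinitely many scales, and this destroys uniqueness.

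\smallskip
To define weak solutions, we write
\[
\beta(\xi)=|\xi|^{q-1}\xi,\quad J(\xi)=|\xi|^{p-2}\xi,\quad Df=f(x)-f(y),\quad d\mu=K(x,y,\tau)\,dxdy,
\]
and
\[
\EE(u,\varphi)=\frac12\iint_{\R^N\times\R^N}J(Du)D\varphi\,d\mu .
\]
The space $W_0^{s,p}(E)$ consists of the functions in $W^{s,p}(\R^N)$ that vanish outside $E$. The space $L^{p-1}_{sp}(\R^N)$ consists of those $f$ for which $|f|^{p-1}(1+|x|)^{-N-sp}$ is integrable.

\begin{definition}
A function
\[
u\in C_{\rm loc}(0,T;L^{q+1}_{\rm loc}(E))\cap L^p_{\rm loc}(0,T;W^{s,p}_{\rm loc}(E))\cap L^{p-1}_{\rm loc}(0,T;L^{p-1}_{sp}(\R^N))
\]
is a weak subsolution to \eqref{eq} if
\[
-\int_I\int_\Omega\beta(u)\partial_\tau\varphi\,dxd\tau+\int_I\EE(u,\varphi)\,d\tau\le0
\]
for all $\Omega\Subset E$, all intervals $I\Subset(0,T)$ and all nonnegative $\varphi$ in $W_0^{1,q+1}(I;L^{q+1}(\Omega))\cap L^p(I;W_0^{s,p}(\Omega))$. It is a weak supersolution if $-u$ is a weak subsolution, and a weak solution if it is both.
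\end{definition}

\begin{definition}
Let $\mathcal W=C([0,T];L^{q+1}(E))\cap L^p(0,T;W^{s,p}(\R^N))$. An exterior datum is a function $g\in L^p(0,T;W^{s,p}(\R^N))$ that vanishes in $E_T$. A weak solution to \eqref{CD} is a weak solution $u\in\mathcal W$ to \eqref{eq} with $u=g$ outside $E$ and $u(\cdot,0)=u_0$ in $E$.
\end{definition}

Our first result is a local Kato inequality, on which the uniqueness theory rests.

\begin{theorem}\label{thmK}
Let $u,v$ be weak solutions to \eqref{eq} and let $S=\chi_{\{u>v\}}$. For every nonnegative Lipschitz function $\varphi$ with compact support in $E_T$,
\begin{equation}\label{kato}
\begin{split}
&-\iint_{E_T}(\beta(u)-\beta(v))_+\partial_\tau\varphi\,dxd\tau\\
&\qquad+\frac12\int_0^T\!\!\iint_{\R^N\times\R^N}\big(J(Du)-J(Dv)\big)D(S\varphi)\,d\mu d\tau\le0 .
\end{split}
\end{equation}
The negative part of the last integrand is integrable.
\end{theorem}

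Next we turn to well-posedness and comparison.

\begin{theorem}\label{thmW}
Let $E$ be a bounded Lipschitz domain and let $g$ be an exterior datum with finite flux, that is,
\begin{equation}\label{ff}
\int_0^T\int_E\int_{\R^N\setminus E}\frac{|g(y,\tau)|^{p-1}}{|x-y|^{N+sp}}\,dydxd\tau<\infty .
\end{equation}
\begin{itemize}
\item[(i)] For every $u_0\in L^{q+1}(E)$, problem \eqref{CD} has exactly one weak solution.
\item[(ii)] Let $u\in\mathcal W$ be a weak subsolution and $v\in\mathcal W$ a weak supersolution, with $u\le g\le v$ outside $E$. Then for all $t\in[0,T]$,
\begin{equation}\label{L1}
\int_E(\beta(u)-\beta(v))_+(x,t)\,dx\le\int_E(\beta(u)-\beta(v))_+(x,0)\,dx .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Take $g=0$ and a kernel defined for all $t>0$. By Theorem \ref{thmW}, the extinction time $T_*$ considered in \cite{SZ26} is determined by $K$, $E$ and $u_0$. For $u_0\ge0$ it is nondecreasing in $u_0$ and in $E$. In general, $T_*(u_0)\le\max\{T_*((u_0)_+),T_*((u_0)_-)\}$.
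\end{remark}

If $sp\le1$, no condition on the exterior values is needed.

\begin{theorem}\label{thmS}
Let $sp\le1$ and let $E$ be a bounded Lipschitz domain. Let $u,v\in C([0,T];L^{q+1}(E))\cap L^p(0,T;W^{s,p}(E))$ be weak solutions to \eqref{eq} with $u\le v$ outside $E$. Then \eqref{L1} holds.
\end{theorem}

The last theorem shows that this range is sharp, and that \eqref{ff} cannot be omitted.

\begin{theorem}\label{thmN}
Let $N\ge1$, $sp>1$, $q\neq1$ and $E=B_1$. There are a kernel satisfying \eqref{ker} for some $\Lambda$, and a time-independent, compactly supported, H\"older continuous exterior datum $g$, such that \eqref{CD} with $u_0=0$ has two different weak solutions.
\end{theorem}

\begin{remark}
Thus, in Lipschitz domains, uniqueness holds for all kernels and all exterior data if and only if $q=1$ or $sp\le1$. The failure includes the nonlocal porous medium equation ($p=2$, $s>1/2$) and, for $p\ne2$, the nonlocal Trudinger equation ($q=p-1$). Our example uses the time dependence of $K$ in an essential way. For $sp>1$, we do not decide the case of time-independent kernels with arbitrary time-dependent exterior data.
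\end{remark}

Section \ref{s2} contains notation and a chain rule. In Section \ref{s3} we study the flux through the zero level. Theorem \ref{thmK} is proved in Section \ref{s4}, Theorems \ref{thmW} and \ref{thmS} in Section \ref{s5}, and Theorem \ref{thmN} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
Constants $\gamma$ depend only on $N,p,s,q,\Lambda$. Constants $C$ may also depend on the solutions and on the sets involved. We put $\bar f=\frac12(f(x)+f(y))$, so that $D(f_1f_2)=\bar f_1Df_2+\bar f_2Df_1$. For $\ell\in\R$ and $\varepsilon,k>0$, let
\[
h_{\ell,\varepsilon}(\xi)=\min\Big\{1,\frac{(\xi-\ell)_+}{\varepsilon}\Big\}=\frac1\varepsilon\int_\ell^{\ell+\varepsilon}\chi_{\{\xi>\ell'\}}\,d\ell',\qquad h_k=h_{k,k}.
\]

Given $\Omega\Subset E$ and $I\Subset(0,T)$, we denote by $\mathcal X$ the space of bounded $\psi\in L^p(I;W^{s,p}(\R^N))$ with compact support in $\Omega\times I$. A sequence converges in $\mathcal X$ if it is uniformly bounded, is supported in a fixed compact subset of $\Omega\times I$, and converges a.e.\ and in $L^p(I;W^{s,p}(\R^N))$.

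We call $(x,y)\in\Omega\times\Omega$ an \emph{inner pair}. The other pairs that contribute to $\EE(u,\psi)$ have one point in the support of $\psi$ and one outside $\Omega$. On these pairs $|Du|^{p-1}$ is $d\mu d\tau$-integrable, by the tail condition. Limits on such pairs always follow from dominated convergence, so we only discuss inner pairs.

\subsection{Technical lemmas}
Fix $a\in(0,\min\{1,sp\})$ with $a(p-1)<p(1-s)$. For a scale $r\in(0,1)$ and a function $u$, set
\[
k_r=r^{\frac{sp+1}{p-1}},\qquad\rho=\frac{|x-y|}r,\qquad\Sigma=|u(x)|+|u(y)|+k_r .
\]
Note that $k_r^{p-1}r^{N-sp}=r^{N+1}$.

\begin{lemma}\label{young}
For $\lambda>0$ and $\vartheta\ge0$,
\[
\vartheta|Du|^{p-1}\rho\le\lambda\frac{|Du|^p}\Sigma\rho^a+\lambda^{1-p}\vartheta^p\Sigma^{p-1}\rho^{p-a(p-1)} .
\]
Moreover, $\int_{\{\rho<4\}}\rho^{p-a(p-1)}|x-y|^{-N-sp}\,dy\le\gamma r^{-sp}$.
\end{lemma}

\begin{proof}
If $\lambda|Du|\le\vartheta\Sigma\rho^{1-a}$, the left-hand side is at most the second term. Otherwise it is at most the first. The integral converges because $p-a(p-1)>sp$.
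\end{proof}

\subsection{Time mollification}
The following chain rule is a version of the argument of Alt--Luckhaus \cite{AL83}.

\begin{lemma}\label{chain}
Let $Y,Z\in L^1(\Omega\times I)$, and let $\mathcal A$ be a sequentially continuous linear functional on $\mathcal X$. Assume that $\iint Z\partial_\tau\psi=\mathcal A(\psi)$ for all $\psi\in\mathcal X$ with $\partial_\tau\psi\in L^\infty$. Let $\zeta\in L^p(I;W^{s,p}(\Omega))$ be bounded, and assume that
\[
Y(t)-Y(t')\le\zeta(t)(Z(t)-Z(t'))\quad\text{a.e.\ in }\Omega
\]
for all $t,t'$ outside a null set. Then $\iint Y\partial_\tau\psi=\mathcal A(\zeta\psi)$ for the same functions $\psi$.
\end{lemma}

\begin{proof}
We may assume $\psi\ge0$. For $\psi_\varepsilon(t)=\frac1\varepsilon\int_t^{t+\varepsilon}\zeta\psi\,d\tau$ we have
\[
\mathcal A(\psi_\varepsilon)=-\iint\frac{Z(t)-Z(t-\varepsilon)}\varepsilon\,\zeta\psi\le-\iint\frac{Y(t)-Y(t-\varepsilon)}\varepsilon\,\psi .
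\]
Letting $\varepsilon\to0$ along a suitable sequence gives $\mathcal A(\zeta\psi)\le\iint Y\partial_\tau\psi$. The backward average of $\zeta\psi$ gives the opposite inequality.
\end{proof}

Let $u$ be a weak solution, let $h$ be a linear combination of bounded nondecreasing Lipschitz functions, and put $\beta_h(\xi)=\int_0^\xi h\,d\beta$. Lemma \ref{chain} yields
\begin{equation}\label{ren}
\iint\beta_h(u)\partial_\tau\psi\,dxd\tau=\int\EE(u,h(u)\psi)\,d\tau .
\end{equation}
In particular, if $\eta=\eta(x)$ is Lipschitz with compact support in $E$, then $\int\eta\beta_h(u)\,dx$ is locally absolutely continuous in time and
\begin{equation}\label{ren2}
\frac d{dt}\int\eta\,\beta_h(u)\,dx=-\EE(u,\eta h(u)).
\end{equation}

If $E$ is Lipschitz, then $C_c^\infty(E)$ is dense in $W_0^{s,p}(E)$ \cite[Section 1.4.2]{G85}. Hence a subsolution $u\in\mathcal W$ satisfies
\begin{equation}\label{slice}
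\int_E\big(\beta(u(t))-\beta(u(t'))\big)\varphi\,dx+\int_{t'}^t\EE(u,\varphi)\,d\tau\le0
\end{equation}
for $0\le t'<t\le T$ and all nonnegative $\varphi\in W_0^{s,p}(E)\cap L^{q+1}(E)$. For solutions, equality holds. If $u$ solves \eqref{CD} and $h(0)=0$, then $\chi_Eh(u)=h(u-g)$ belongs to $L^p(0,T;W_0^{s,p}(E))$. The proof of Lemma \ref{chain} then gives \eqref{ren2} with $\eta=\chi_E$.

\section{The flux through the zero level}\label{s3}

\subsection{Flux estimates}
For $\Omega\subset E$ and $I\subset(0,T)$, the flux through the level $\ell$ is
\[
m_u(\ell)=\int_I\iint_{\Omega\times\Omega}\chi_{\{u(y)\le\ell<u(x)\}}|Du|^{p-1}\,d\mu d\tau .
\]
It plays the role of the defect measure in kinetic formulations \cite{LPT94}. By Fubini's theorem, with the inner integrals taken over $\Omega\times\Omega$,
\begin{equation}\label{fub}
\int_\R m_u\,d\ell=\frac12\int_I\!\iint|Du|^p\,d\mu d\tau,\qquad
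\frac1\varepsilon\int_\ell^{\ell+\varepsilon}\!\!m_u=\frac12\int_I\!\iint J(Du)Dh_{\ell,\varepsilon}(u)\,d\mu d\tau .
\end{equation}

\begin{lemma}\label{bdd}
If $u$ is a weak solution, $\Omega\Subset E$ and $I\Subset(0,T)$, then $\sup_{\ell\in\R} m_u(\ell)<\infty$.
\end{lemma}

\begin{proof}
Integrate \eqref{ren2} over $I$, with $h=h_{\ell,\varepsilon}$ and a cutoff $\eta\ge0$ equal to $1$ on $\Omega$. We have $|\beta_h(u)|\le|u|^q$ and
\[
J(Du)D(\eta h(u))\ge\bar\eta J(Du)Dh(u)-|Du|^{p-1}|D\eta| .
\]
The last term is integrable. Hence the second quantity in \eqref{fub} is bounded independently of $\ell$ and $\varepsilon$. Let $\varepsilon\to0$ and use Fatou's lemma.
\end{proof}

A bounded flux controls the following energy at most scales:
\[
b_u(r)=\int_I\iint_{(\Omega\times\Omega)\cap\{\rho<4\}}\frac{|Du|^p}\Sigma\rho^a\,d\mu d\tau .
\]

\begin{lemma}\label{budget}
If $m_u\in L^1(\R)\cap L^\infty(\R)$, then $\sum_{j=1}^nb_u(2^{-j})\le Cn$ for all $n\ge1$.
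\end{lemma}

\begin{proof}
Let $k$ be the value of $k_r$ at $r=2^{-n}$. At each of the scales $2^{-1},\dots,2^{-n}$, the quotient $|Du|/\Sigma$ is at most the integral of $(|\ell|+k)^{-1}$ between $u(y)$ and $u(x)$. The sum of $\rho^a\chi_{\{\rho<4\}}$ over these scales is at most $\gamma$. Therefore
\[
\sum_{j=1}^nb_u(2^{-j})\le\gamma\int_\R\frac{m_u(\ell)}{|\ell|+k}\,d\ell\le C\log\frac2k\le Cn. \qedhere
\]
\end{proof}

\subsection{Short jumps carry no flux to the zero level}
For $\ell>0$, let $m_u^+(\ell)$ be the part of $m_u(\ell)$ coming from the pairs with $0<u(y)\le\ell<u(x)$.

\begin{proposition}\label{main}
If $u$ is a weak solution, $\Omega\Subset E$ and $I=(t_1,t_2)\Subset(0,T)$, then
\[
\lim_{k\downarrow0}\frac1k\int_k^{2k}m_u^+(\ell)\,d\ell=0 .
\]
\end{proposition}

The idea is as follows. On a small ball, the mass of one phase decreases at the rate of the flux in question, up to what flows in from outside. This inflow is comparable to the flux into the other phase, provided that the other phase fills a fixed part of the ball. We must therefore choose between the two phases at each time, without paying for the changes. Choosing the smaller mass does not work, since the larger one may sit in thin spikes. We minimize instead over a family of entropies that accounts for the spikes separately. It is modelled on the classical formula $\int_0^\sigma f^*=\inf_{c\ge0}\{\sigma c+\int(|f|-c)_+\}$ for the decreasing rearrangement.

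\begin{proof}
Fix $\Omega\Subset\Omega'\Subset E$ and small parameters $\lambda,\sigma,r,k$ with $2k\le k_r$. They will tend to zero in the order $k,r,\sigma,\lambda$. The symbol $\omega(\sigma)$ denotes quantities that depend only on $\sigma$ and $N,p,s,q,\Lambda$, and tend to $0$ with $\sigma$. Let $x_0\in\Omega$, and put
\[
B=B_r(x_0),\quad B^*=B_{2r}(x_0)\subset\Omega',\quad\eta=\Big(1-\frac{|x-x_0|}r\Big)_+^{\frac p{p-1}} .
\]
Then $0\le D\eta\le\gamma\,\eta(x)^{1/p}\rho$ whenever $\eta(x)\ge\eta(y)$.

\smallskip
\textbf{Step 1: The functional.} Let $L=8\cdot3^{N+sp}\Lambda^2$. Let $\Theta\in C^{1,1}(\R)$ be the convex function with $\Theta=0$ on $[2/L,1]$, $\Theta'=-\sigma$ on $(-\infty,1/L]$, $\Theta'=1$ on $[2,\infty)$, and $\Theta'$ affine on the two remaining intervals. Then
\begin{equation}\label{Th}
-\tfrac32\le\Theta(\xi)-\xi_+-\sigma\xi_-\le\tfrac14,\quad\text{with equality on the left if }\xi\ge2 .
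\end{equation}
Put $z=\beta(u)$, $c_0=\beta(2k)$ and $H=\beta_{h_k}(u)\ge0$, so that $z_+-c_0\le H\le z_+$. For $c\ge c_0$ define the nonnegative quantities
\[
\Psi_c^+=c\,\Theta(z/c)+(1-\sigma)(H-z)+3c_0,\qquad\Psi_c^-=c\,\Theta(-z/c)+(1-\sigma)H,
\]
and let
\[
\mathcal F(t)=\min_{\pm,\ c\ge c_0}\int\eta\,\Psi_c^\pm(x,t)\,dx .
\]
Since $c\,\Theta(\pm z/c)\ge\sigma(c/L-|z|)$, the minimum is attained, with $c$ in a compact interval independent of $t\in\bar I$.

Each $\Psi^\pm_c$ is a Lipschitz function of $z$, with constant at most $2$. Let $z_B$ be the mean of $z(\cdot,t_1)$ over $B$. Choosing the sign of $z_B$ and $c=\max\{|z_B|,c_0\}$, we find
\begin{equation}\label{init}
\mathcal F(t_1)\le2\int_B|z(x,t_1)-z_B|\,dx+\gamma c_0r^N .
\end{equation}

Given a sign and $c$, put $w=\pm u$, $\kappa=c^{1/q}$ and
\[
P=\big(\Theta'(\beta(w)/c)\big)_+,\quad Q=\big(\Theta'(\beta(w)/c)\big)_-,\quad
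R=(1-\sigma)\begin{cases}1-h_k(u)&\text{for }+,\\ h_k(u)&\text{for }-.\end{cases}
\]
The functions $P$, $-Q$ and $-R$ are nondecreasing in $w$, and $Q\le\sigma$. Moreover, $w>\kappa$ where $P>0$, $w<\kappa$ where $Q>0$, and $w<2k$ where $R>0$.

By \eqref{ren2}, the time derivative of $\int\eta\Psi_c^\pm\,dx$ is $-\EE(w,\eta(P-Q-R))$. This expression is continuous in $c$, and on the compact range of $c$ it is dominated by an integrable function of time. Hence $\mathcal F$ is absolutely continuous. Let $t$ be a Lebesgue point of this expression, viewed as a function of time with values in the continuous functions of $c$. Freeze a minimizer at time $t$ and use it as a competitor at later times. We obtain, for a.e.\ $t$ and every minimizer at time $t$,
\begin{equation}\label{dF}
\mathcal F'(t)\le-\EE(w,\eta(P-Q-R)).
\end{equation}
In Steps 2--4 we fix such a time and such a minimizer.

\smallskip
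\textbf{Step 2: Consequences of minimality.} The derivative of $c\,\Theta(\beta(w)/c)$ with respect to $c$ is $\Theta(\xi)-\xi\Theta'(\xi)$ at $\xi=\beta(w)/c$. This function vanishes on $[2/L,1]$ and has derivative $-\xi\Theta''(\xi)$. It therefore lies between $Q/L-2P$ and $2Q/L-P$. Thus
\begin{equation}\label{opt}
\int\eta P\le\frac2L\int\eta Q,\qquad\text{and}\qquad\int\eta Q\le2L\int\eta P\quad\text{if }c>c_0 .
\end{equation}
Define
\[
M^+=\{u>0\},\quad O^+=\{u<2k\},\qquad M^-=\{z<22c_0\},\quad O^-=\{u>k\}.
\]
For the minimizing sign, $R$ vanishes outside $O^\pm$, and $M^\pm\cup O^\pm=\R^N$. We claim that
\begin{equation}\label{major}
|B\cap M^\pm|\ge\sigma r^N/\gamma .
\end{equation}
If $c>c_0$, then \eqref{opt} gives $\sigma\int_{\{w\le0\}}\eta\le2L\int_{\{w>0\}}\eta$, and $\{w>0\}\subset M^\pm$. So let $c=c_0$. By \eqref{Th},
\[
\Psi^+_{c_0}-|z|\ge\tfrac12c_0>\tfrac14c_0\ge\Psi^-_{c_0}-|z|\ge-\tfrac52c_0,\qquad
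\Psi^+_{11c_0}-|z|\le\tfrac{23}4c_0-\tfrac{33}2c_0\chi_{\{z\ge22c_0\}} .
\]
The first chain shows that the minimizing sign is $-$. Comparison with $\Psi^+_{11c_0}$ then gives $\int_{\{z\ge22c_0\}}\eta\le\frac12\int\eta$. This proves \eqref{major}.

\smallskip
\textbf{Step 3: Two bounds by the energy.} Let $b=\iint_{B^*\times B^*}|Du|^p\Sigma^{-1}\rho^a\,d\mu$. We claim that
\begin{align}
r^{-sp}\int_{B^*\cap\{\beta(w)>4c\}}w^{p-1}\,dx&\le\gamma b+\gamma r^{N+1},\label{eB}\\
r^{-sp}\kappa^{p-1}\int\eta(P+Q)\,dx&\le\omega(\sigma)b+\gamma r^{N+1}.\label{eA}
\end{align}
We use two observations. First, if $\beta(w(x))\ge2\beta(w(y))$ and $w(x)\ge2^{-1/q}k_r$, then $\Sigma\le\gamma|Du|$, and so $|Du|^p/\Sigma\ge w(x)^{p-1}/\gamma$. Second, $\rho^aK\ge(\varrho/r)^a\varrho^{-N-sp}/\gamma$ whenever $|x-y|\le\varrho$.

Since $P=1$ on $\{\beta(w)\ge2c\}$, \eqref{opt} implies $|B\cap\{\beta(w)<2c\}|\ge r^N/\gamma$. Pair this set with $B^*\cap\{\beta(w)>4c\}\cap\{w>k_r\}$. The points with $w\le k_r$ contribute at most $\gamma r^{N+1}$, and \eqref{eB} follows.

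Estimate \eqref{eA} is trivial if $\kappa\le k_r$. Otherwise $c>c_0$, so $\int\eta P$ and $\int\eta Q$ are comparable, and it suffices to bound one of them. Let $A=B^*\cap\{\beta(w)>c/2\}$. If $|A|\ge\sqrt\sigma r^N$, we pair $A$ with $B\cap\{Q>0\}$, on which $\beta(w)<c/4$. This gives
\[
\gamma b\ge\sqrt\sigma\,r^{-sp}\kappa^{p-1}|B\cap\{Q>0\}|\ge\sigma^{-1/2}r^{-sp}\kappa^{p-1}\int\eta Q .
\]
If $|A|<\sqrt\sigma r^N$, let $\varrho=\gamma\sigma^{1/(2N)}r<r$ be such that $|B_\varrho|=2\sqrt\sigma r^N$. Pair each $x\in B\cap\{P>0\}$ with the points of $B_\varrho(x)\setminus A$. This gives
\[
\gamma b\ge(\varrho/r)^{a-sp}r^{-sp}\kappa^{p-1}\int\eta P .
\]
Since $a<sp$, \eqref{eA} holds in both cases.

\smallskip
\textbf{Step 4: Estimate of the nonlocal term.} Put $\psi=P-Q-R$, and split $\EE(w,\eta\psi)=\EE_1+\EE_2$, where $\EE_1$ is the contribution of $B^*\times B^*$.

\emph{Estimate of $\EE_1$.} By symmetry we may assume $\eta(x)\ge\eta(y)$. Write $D(\eta\psi)=\eta(y)D\psi+\psi(x)D\eta$. By the monotonicity of $P,Q,R$,
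\begin{align*}
J(Dw)D(\eta\psi)\ge{}&\tfrac12\eta(y)J(Du)Dh_k(u)\\
&-\gamma\big[P(x)\chi_{\{w(y)>w(x)\}}+(Q+R)(x)\chi_{\{w(y)<w(x)\}}\big]\eta(x)^{1/p}|Du|^{p-1}\rho .
\end{align*}
We apply Lemma \ref{young} to the three error terms. The quantity $\Sigma^{p-1}/\gamma$ is bounded by
\begin{align*}
&\kappa^{p-1}+k_r^{p-1}+w(y)^{p-1}\chi_{\{\beta(w(y))>4c\}}&&\text{in the term with }P,\\
&\kappa^{p-1}+k_r^{p-1}+w_-(y)^{p-1}&&\text{in the term with }Q,\\
&k_r^{p-1}+w_-(y)^{p-1}&&\text{in the term with }R.
\end{align*}
We have $0\le\eta P\le1$ and $\int\eta P\le\gamma\sigma r^N$. As the kernel in Lemma \ref{young} is integrable, it follows that
\[
\sup_{y\in B^*}\int\eta(x)P(x)\frac{\rho^{p-a(p-1)}}{|x-y|^{N+sp}}\,dx\le\omega(\sigma)r^{-sp}.
\]
We use this together with \eqref{eB} for the term containing $\chi_{\{\beta(w(y))>4c\}}$, and we use \eqref{eA} for the terms containing $\kappa$. The result is
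\begin{equation}\label{E1}
\EE_1\ge\frac{\mathcal D}4-\gamma\big(\lambda+\lambda^{1-p}\omega(\sigma)\big)b-\gamma\lambda^{1-p}\Big(r^{N+1}+r^{-sp}\int_{B^*}w_-^{p-1}\,dy\Big),
\end{equation}
where $\mathcal D=\iint_{B^*\times B^*}\min\{\eta(x),\eta(y)\}J(Du)Dh_k(u)\,d\mu$.

\emph{Estimate of $\EE_2$.} Here $\EE_2=\int_B\int_{\R^N\setminus B^*}\eta(x)\psi(x)J(Dw)K\,dydx$, and
\[
\psi(x)J(Dw)\ge(Q-P)(x)(w(y)-\kappa)_+^{p-1}-Q(x)(\kappa+w_-(y))^{p-1}-R(x)(2k+w_-(y))^{p-1}.
\]
For $x,x'\in B$ and $y\notin B^*$ we have $K(x,y,t)\le3^{N+sp}\Lambda^2K(x',y,t)$. By \eqref{opt} and the choice of $L$, the first term therefore has a nonnegative integral. Also, $\int\eta(Q+R)\le\sigma|B\cap M^\pm|+2|B\cap O^\pm|$. With \eqref{eA} we obtain
\begin{equation}\label{E2}
\EE_2\ge-\omega(\sigma)b-\gamma r^{N+1}-\gamma\big(\sigma|B\cap M^\pm|+|B\cap O^\pm|\big)\int_{\R^N\setminus B^*}\frac{w_-(y)^{p-1}}{|y-x_0|^{N+sp}}\,dy .
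\end{equation}

To remove the dependence on the minimizer, define
\[
\Gamma_r^\pm(x,t)=\int_{\R^N}\frac{u_\mp(y,t)^{p-1}}{(r+|x-y|)^{N+sp}}\,dy,\qquad f_r^\pm(x,t)=r^{-N}|B_{2r}(x)\cap O^\pm|,
\]
and let $\widetilde\Gamma_r^\pm$ be the same integral as $\Gamma^\pm_r$, taken over $B_{3r}(x)$. For every $x\in B$, the integral in \eqref{E2} is at most $\gamma\Gamma_r^\pm(x,t)$, and $r^{-N-sp}\int_{B^*}w_-^{p-1}\le\gamma\widetilde\Gamma_r^\pm(x,t)$. We average these bounds over $x\in B\cap M^\pm$ and use \eqref{major}. Then \eqref{dF}, \eqref{E1} and \eqref{E2} give
\begin{equation}\label{ball}
\begin{split}
\mathcal F'+\frac{\mathcal D}4\le{}&\gamma\big(\lambda+\lambda^{1-p}\omega(\sigma)\big)b+\gamma\lambda^{1-p}r^{N+1}\\
&+\gamma\sum_\pm\int_{B\cap M^\pm}\Big[\Big(\sigma+\frac{f_r^\pm}\sigma\Big)\Gamma_r^\pm+\frac{\lambda^{1-p}}\sigma\widetilde\Gamma_r^\pm\Big]dx .
\end{split}
\end{equation}

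\smallskip
\textbf{Step 5: Conclusion.} Let $x_0$ run through a maximal $r/4$-separated subset of $\Omega$. The balls $B^*$ have bounded overlap. If $x,y\in\Omega$ and $|x-y|<r/4$, then $\min\{\eta(x),\eta(y)\}\ge1/\gamma$ for one of the balls. We sum \eqref{ball} over the balls, integrate over $I$, and use $\mathcal F(t_2)\ge0$ and \eqref{init}.

First let $k\to0$. The pairs with $|x-y|\ge r/4$ contribute $o(1)$ to $m_u^+(\ell)$ as $\ell\to0$, by dominated convergence. The remaining pairs are controlled by $\mathcal D$. The indicator functions of $O^+$ and $M^-$ tend to that of $\{u\le0\}$, and the indicator function of $O^-$ tends to that of $M^+=\{u>0\}$. Since $\Gamma_r^\pm\in L^1(\Omega'\times I)$, we may pass to the limit in the last term of \eqref{ball}.

Next let $r\to0$, along a sequence on which $b_u(r)$, computed on $\Omega'$, stays bounded. Such a sequence exists by Lemmas \ref{bdd} and \ref{budget}. The sum of the terms $\int_B|z(\cdot,t_1)-z_B|$ tends to zero, and so does the sum of the terms $r^{N+1}$. Apply Lemma \ref{bdd} at $\ell=0$ on a set slightly larger than $\Omega'$. Together with the tail condition, it shows that within $\Omega'\times I$
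\[
\Gamma_0^+\in L^1(\{u>0\}),\qquad\Gamma_0^-\in L^1(\{u\le0\}).
\]
On these respective sets, $\widetilde\Gamma_r^\pm\le\Gamma_r^\pm\le\Gamma_0^\pm$ and $\widetilde\Gamma_r^\pm\to0$ a.e. By Lebesgue's density theorem, also $f_r^\pm\to0$ a.e.\ there. Dominated convergence gives
\[
\limsup_{k\downarrow0}\frac1k\int_k^{2k}m_u^+(\ell)\,d\ell\le C\big(\lambda+\lambda^{1-p}\omega(\sigma)+\sigma\big),
\]
with $C$ independent of $\lambda$ and $\sigma$. Finally let $\sigma\to0$, and then $\lambda\to0$.
\end{proof}

\begin{corollary}\label{zero}
Let $u$ be a weak solution, and let $f$ be bounded and measurable with compact support in $E_T$. Then $J(Du)D(f\chi_{\{u=0\}})$ is $d\mu d\tau$-integrable and its integral is zero.
\end{corollary}

\begin{proof}
The integrand vanishes unless exactly one of $u(x),u(y)$ is zero. Integrability thus follows from Lemma \ref{bdd}, applied to $u$ and $-u$. The integral equals $2\iint fF\,dxd\tau$, where
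\[
F=-\chi_{\{u=0\}}\int_{\R^N}J(u(y,\tau))K\,dy\in L^1_{\rm loc}(E_T).
\]
It therefore suffices to consider smooth $f$.

Use \eqref{ren} with $\psi=f$ and $h(\xi)=1-h_k(\xi)-h_k(-\xi)$. Then $|\beta_h|\le\beta(2k)$, and $h(u)\to\chi_{\{u=0\}}$ as $k\to0$. On inner pairs, $J(Du)Dh_k(u)\to J(Du)D\chi_{\{u>0\}}$ in $L^1(d\mu d\tau)$. Indeed, this follows from Proposition \ref{main} where both values of $u$ are positive, and from dominated convergence where exactly one is. The same holds for $-u$. Passing to the limit in \eqref{ren} proves the claim.
\end{proof}

\section{Kato's inequality}\label{s4}

We first keep one solution away from $0$ and $\infty$. There $\beta$ is smooth, and we can test with a function of $\beta(u)-\beta(v)$, in the spirit of Artola's argument \cite{A86} for Lipschitz coefficients. Proposition \ref{main} then removes the truncation.

\begin{proof}[Proof of Theorem \ref{thmK}]
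Choose $\Omega\Subset E$ and $I\Subset(0,T)$ with $\operatorname{supp}\varphi\subset\Omega\times I$.

\smallskip
\textbf{Step 1: Truncation.} Let $0<k<M$ be Lebesgue points of $m_v$, and put
\[
\tilde v=\min\{\max\{v,k\},M\},\qquad\chi=\chi_{\{k<v\le M\}} .
\]
For $\ell\in\{k,M\}$, the nonnegative functions $J(Dv)Dh_{\ell,\varepsilon}(v)$ converge pointwise to $J(Dv)D\chi_{\{v>\ell\}}$ as $\varepsilon\to0$. By \eqref{fub}, their integrals over the inner pairs converge as well. So the convergence holds in $L^1(d\mu d\tau)$. We may therefore let $\varepsilon\to0$ in \eqref{ren} for $v$, with $h=h_{k,\varepsilon}-h_{M,\varepsilon}$. Subtracting the result from the equation for $u$, we find for $Z=\beta(u)-\beta(\tilde v)$ that
\[
\iint Z\partial_\tau\psi=\int_I\big[\EE(u,\psi)-\EE(v,\chi\psi)\big]d\tau .
\]
The right-hand side is sequentially continuous on $\mathcal X$, since $m_v(k)+m_v(M)<\infty$.

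For $\delta\in(0,1)$, let $\zeta=h_{0,\delta}(Z)$. This is a Lipschitz function of $(u,\tilde v)\in\R\times[k,M]$. Lemma \ref{chain} with $Y=\int_0^Zh_{0,\delta}$ gives
\begin{equation}\label{k1}
-\iint Y\partial_\tau\varphi+\frac12\int_I\iint\mathcal I(\zeta)\,d\mu d\tau=0,
\end{equation}
where $\mathcal I(\zeta)=J(Du)D(\zeta\varphi)-J(Dv)D(\chi\zeta\varphi)$.

Let $\widetilde F=J(Du)-J(D\tilde v)$, which has the sign of $D(u-\tilde v)$. Let $\Pi$ be the set where $v(x)$ and $v(y)$ lie in different intervals of the partition $(-\infty,k]$, $(k,M]$, $(M,\infty)$. Outside $\Pi$ we have $J(Dv)D(\chi\zeta\varphi)=J(D\tilde v)D(\zeta\varphi)$. Hence, for any function $\zeta$ with values in $[0,1]$,
\begin{equation}\label{k2}
\mathcal I(\zeta)\ge\bar\varphi\,\widetilde FD\zeta-\big(|Du|^{p-1}+|Dv|^{p-1}\big)|D\varphi|-2\|\varphi\|_\infty|Dv|^{p-1}\chi_\Pi .
\end{equation}

\smallskip
\textbf{Step 2: The limit $\delta\to0$.} We claim that, with $C$ independent of $\delta$,
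\begin{equation}\label{four}
\widetilde FD\zeta\ge-C\big(|Du|^{p-1}+|Dv|^{p-1}\big)|Dv|.
\end{equation}
Put $w=u-\tilde v$. By symmetry, we only need to consider $w(x)>w(y)$ and $\zeta(x)<\zeta(y)$. Then $Z(y)>0$, so $w(x)>w(y)>0$. Also $Z(x)<\delta$, so $w(x)\le C\delta$. Since $\beta''$ is bounded on compact subsets of $(0,\infty)$,
\[
Z(y)\le\beta(\tilde v(y)+w(x))-\beta(\tilde v(y))\le Z(x)+Cw(x)|D\tilde v|\le Z(x)+C\delta|Dv| .
\]
Thus $|D\zeta|\le C|Dv|$, which proves \eqref{four}.

By \eqref{k2} and \eqref{four}, Fatou's lemma applies in \eqref{k1}. It gives
\begin{equation}\label{k3}
-\iint(\beta(u)-\beta(\tilde v))_+\partial_\tau\varphi+\frac12\int_I\iint\mathcal I(\chi_{\{u>\tilde v\}})\,d\mu d\tau\le0 .
\end{equation}

\smallskip
\textbf{Step 3: Removing the truncation.} By Proposition \ref{main} and because $m_v\in L^1(\R)$, we can let $k\to0$ and $M\to\infty$ through Lebesgue points in such a way that $m_v^+(k)+m_v(M)\to0$. For $\zeta=\chi_{\{u>\tilde v\}}$ we have $\widetilde FD\zeta\ge0$. A pair in $\Pi$ is counted, up to its order, in $m_v(0)$, $m_v^+(k)$ or $m_v(M)$. So \eqref{k2} bounds the integrand in \eqref{k3} from below by a fixed integrable function, up to terms that tend to zero in $L^1$. Moreover, pointwise,
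\[
\chi_{\{u>\tilde v\}}\to S\chi_{\{u>0\}},\qquad\chi\,\chi_{\{u>\tilde v\}}\to S\chi_{\{v>0\}} .
\]
Fatou's lemma yields
\begin{align*}
&-\iint(\beta(u)-\beta(v_+))_+\partial_\tau\varphi\\
&\qquad+\frac12\int_I\iint\Big[J(Du)D(S\chi_{\{u>0\}}\varphi)-J(Dv)D(S\chi_{\{v>0\}}\varphi)\Big]d\mu d\tau\le0,
\end{align*}
and the negative part of the last integrand is integrable.

Now add the same inequality for the pair $(-v,-u)$, which has the same function $S$. We have
\[
(\beta(u)-\beta(v_+))_++(\beta(-v)-\beta(u_-))_+=(\beta(u)-\beta(v))_+ ,
\]
and the nonlocal integrands add up to
\[
J(Du)D(S\chi_{\{u\ne0\}}\varphi)-J(Dv)D(S\chi_{\{v\ne0\}}\varphi).
\]
By Corollary \ref{zero} with $f=S\varphi$, the factors $\chi_{\{u\ne0\}}$ and $\chi_{\{v\ne0\}}$ may be removed. This is \eqref{kato}.
\end{proof}

\section{The Cauchy--Dirichlet problem}\label{s5}

In this section $E$ is a bounded Lipschitz domain and $V=W_0^{s,p}(E)$. We begin with the construction of solutions above a given subsolution, by the implicit scheme of \cite{AL83}. Condition \eqref{ff} is not needed here.

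\begin{proposition}\label{exist}
For every exterior datum $g$ and every $u_0\in L^{q+1}(E)$, problem \eqref{CD} has a weak solution $U$. If $u\in\mathcal W$ is a weak subsolution with $u\le g$ outside $E$ and $u(\cdot,0)\le u_0$, then $U$ can be chosen so that $U\ge u$.
\end{proposition}

\begin{proof}
We prove the second assertion. The first follows by taking $f_n=0$ below.

Consider the partitions $0=t_0<t_1<\dots<t_{n+1}=T$ with $t_i=(i-\vartheta)T/n$ for $1\le i\le n$, where $\vartheta\in(0,1)$. Let $u_n$ and $g_n$ equal $u(t_i)$ and $g(t_i)$ on $I_i=(t_{i-1},t_i]$ for $i\le n$, and let them vanish on $I_{n+1}$. Translations are continuous in $L^p$. Averaging over $\vartheta$, we can therefore choose $\vartheta=\vartheta_n$ so that $u_n\to u$ and $g_n\to g$ in $L^p(0,T;W^{s,p}(\R^N))$, and so that $u(t_i)\le g(t_i)$ outside $E$. Then
\[
f_n:=\EE(u_n,\cdot)-\EE(u,\cdot)\to0\quad\text{in }L^{\frac p{p-1}}(0,T;V^*).
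\]

Let $U^0=u_0$. By minimizing a coercive convex functional, we find $U^i$ such that $U^i-g_n(t_i)\in V\cap L^{q+1}(E)$ and
\[
\int_E\big(\beta(U^i)-\beta(U^{i-1})\big)\varphi\,dx+\int_{I_i}\EE(U^i,\varphi)\,d\tau=\int_{I_i}\langle f_n,\varphi\rangle\,d\tau
\]
for all $\varphi\in V\cap L^{q+1}(E)$. By \eqref{slice}, for $i\le n$ the functions $u(t_i)$ satisfy the same relation with ``$\le$'' when $\varphi\ge0$. Testing the difference with $(u(t_i)-U^i)_+$ shows by induction that $u(t_i)\le U^i$ for $i\le n$.

Let $U_n=U^i$ on $I_i$. Testing with $U^i-g_n(t_i)$ bounds $U_n$ in $L^\infty(0,T;L^{q+1}(E))$ and in $L^p(0,T;W^{s,p}(\R^N))$. The scheme then gives
\[
\|\beta(U_n(t))-\beta(U_n(t'))\|_{V^*}\le C\Big(|t-t'|+\frac1n\Big)^{1/p}.
\]
Along a subsequence, $\beta(U_n(t))$ thus converges weakly in $L^{(q+1)/q}(E)$ for every $t$. We call the limit $\beta(U(t))$, and we put $U=g$ outside $E$. The map $t\mapsto\beta(U(t))$ is weakly continuous, and $U(0)=u_0$.

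Fix $t$. By the compact embedding of $V$ into $L^p(E)$, we have $U_n(t)\to U(t)$ in measure in $E$ along any subsequence on which $\|U_n(t)\|_{W^{s,p}}$ is bounded. The set of times where this norm exceeds $A$ has measure at most $CA^{-p}$. Hence $U_n\to U$ in measure in $E_T$, and a.e.\ in $\R^N\times(0,T)$ along a further subsequence. It follows that $U\ge u$, that $U-g\in L^p(0,T;V)$, and that $J(DU_n)\rightharpoonup J(DU)$ in $L^{p/(p-1)}(d\mu d\tau)$. Therefore $U$ satisfies \eqref{slice} with equality.

It remains to prove strong continuity in time. Let $\Phi(t)=\frac q{q+1}\int_E|U(t)|^{q+1}dx$. Use the chain rule with $\eta=\chi_E$ and truncations of $h(\xi)=\xi$. It shows that $\Phi$ agrees a.e.\ with an absolutely continuous function $\widetilde\Phi$ on $[0,T]$. Weak continuity gives $\Phi\le\widetilde\Phi$ everywhere. Conversely, convexity and \eqref{slice} give
\[
\Phi(t)\ge\Phi(t')-C\|U(t')-g(t')\|_V\,|t-t'|^{1/p}\Big|\int_{t'}^t\|U\|_{W^{s,p}}^p\,d\tau\Big|^{\frac{p-1}p}.
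\]
For small $\varepsilon$ we can choose $t'$ with $|t-t'|<\varepsilon$, $\Phi(t')=\widetilde\Phi(t')$ and $\|U(t')-g(t')\|_V^p\le C/\varepsilon$. Letting $\varepsilon\to0$, we get $\Phi(t)\ge\widetilde\Phi(t)$. So $\Phi$ is continuous, and the uniform convexity of $L^{(q+1)/q}(E)$ yields $U\in\mathcal W$.
\end{proof}

Now let $u,v\in C([0,T];L^{q+1}(E))\cap L^p(0,T;W^{s,p}(E))$ be weak solutions with $u\le v$ outside $E$. Let $0\le\phi\le1$ be Lipschitz with compact support in $E$. We use \eqref{kato} with $\varphi$ equal to $\phi$ times a cutoff in time.

The factor $J(Du)-J(Dv)$ has the sign of $D(u-v)$. Hence the pairs with one point outside $E$ contribute a nonnegative amount. On $E\times E$, the part of the integrand containing $DS$ is nonnegative too. Consequently,
\begin{equation}\label{cut}
\int_E\phi\,(\beta(u)-\beta(v))_+\,dx\,\Big|_0^t\le\int_0^T\!\!\iint_{E\times E}\big(|Du|^{p-1}+|Dv|^{p-1}\big)|D\phi|\,d\mu d\tau .
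\end{equation}

\begin{proof}[Proof of Theorem \ref{thmS}]
For $sp\le1$, the space $C_c^\infty(E)$ is dense in $W^{s,p}(E)$ \cite[Theorem 1.4.2.4]{G85}. After truncation, we obtain admissible functions $\phi_n\to1$ in $W^{s,p}(E)$. By H\"older's inequality, the right-hand side of \eqref{cut} tends to zero along this sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
Let $u$ solve \eqref{CD} and put $d(x)=\operatorname{dist}(x,\partial E)$. Let $h$ be nondecreasing and Lipschitz, with $h(0)=0$ and $|h|\le1$. We use \eqref{ren2} with $\eta=\chi_E$, together with the elementary bounds
\[
J(\xi-\xi')h(\xi)\ge\gamma^{-1}|\xi|^{p-1}|h(\xi)|-\gamma|\xi'|^{p-1},\qquad\int_{\R^N\setminus E}\frac{dy}{|x-y|^{N+sp}}\ge\frac{d(x)^{-sp}}C .
\]
By \eqref{ff},
\[
\int_0^T\!\!\iint_{E\times E}J(Du)Dh(u)\,d\mu d\tau+\iint_{E_T}\frac{|u|^{p-1}|h(u)|}{d^{sp}}\,dxd\tau\le C,
\]
with $C$ independent of $h$. Hence $m_u$, computed with $\Omega=E$ and $I=(0,T)$, is essentially bounded, and
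\begin{equation}\label{hardy}
|u|^{p-1}d^{-sp}\in L^1(E_T).
\end{equation}

Let $v$ be a second solution with the same $g$. By Lemma \ref{budget}, $b_u(r)+b_v(r)\le C$ along a sequence $r\to0$. Take $\phi=h_r(d)$ in \eqref{cut}. Then $|D\phi|\le\min\{\rho,1\}$, and $D\phi=0$ unless one of the two points, say $x$, satisfies $d(x)<2r$.

By Lemma \ref{young}, the pairs with $\rho<1$ contribute to the term with $u$ at most
\[
\lambda b_u(r)+C\lambda^{1-p}\Big(r+r^{-sp}\iint_{E_T\cap\{d<3r\}}|u|^{p-1}\,dxd\tau\Big).
\]
The pairs with $\rho\ge1$ contribute at most
\[
\gamma r^{-sp}\iint_{E_T\cap\{d<2r\}}|u|^{p-1}\,dxd\tau+\gamma\iint_{E_T}|u(y,\tau)|^{p-1}\int_{\{x\in E:\ d(x)<2r,\ \rho\ge1\}}\frac{dx}{|x-y|^{N+sp}}\,dyd\tau .
\]
In the last inner integral $d(y)\le3|x-y|$. So this integral is at most $\gamma d(y)^{-sp}$, and it tends to zero with $r$. The term with $v$ is treated in the same way. We let $r\to0$, using \eqref{hardy}, and then $\lambda\to0$. This proves \eqref{L1} for two solutions to \eqref{CD} with the same $g$. Together with Proposition \ref{exist}, it gives (i).

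For (ii), apply Proposition \ref{exist} to $u$ and to $-v$. We obtain solutions $U\ge u$ and $U'\le v$, with exterior datum $g$ and initial data $u(\cdot,0)$ and $v(\cdot,0)$. Then \eqref{L1} for $(U,U')$ implies \eqref{L1} for $(u,v)$.
\end{proof}

\section{Non-uniqueness}\label{s6}

Throughout this section $sp>1$, $q\ne1$, $E=B_1$ and $d(x)=1-|x|$. We construct a solution $v$ and a subsolution $u\ge v$, with $u\neq v$, that have the same data. Proposition \ref{exist} then provides a second solution.

The excess mass $\beta(u)-\beta(v)$ is stored in thin shells that accumulate at $\partial E$. It flows towards smaller values of $u-v$. Since $\beta$ is not linear, we can change $u-v$ without changing the stored mass, by moving the common background $v$ up or down. Each shell can therefore be made to pass its content to the next shell further inside, as in a ratchet. The exterior datum serves to move the background.

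\subsection{Profiles}
Fix an integer $n\ge3$ with $n(p-1)>sp$. Let $\phi$ vanish outside $[1,8]$, equal $1$ on $[2,7]$, be symmetric about $9/2$, and satisfy $\phi'(\xi)=c_n(\xi-1)^{n-1}(2-\xi)^{n-1}$ on $[1,2]$. Let $\psi$ be symmetric about $9/2$, with $\psi(\xi)=\phi(\xi-2)$ for $\xi\le9/2$. Thus $\psi$ vanishes outside $[3,6]$ and equals $1$ on $[4,5]$.

The flatness of these profiles keeps the operator bounded even for $p<2$; compare \cite{KKL19}.

\begin{lemma}\label{flat}
Let $0<\varrho<\varrho'\le r\le1/20$. Let $f=F(\phi(d/r))$ or $f=F(\psi(d/r))$, where $C^{-1}\le F'\le C$ and $|F''|\le C$ on $[0,1]$. Then, for all $x$,
\[
\Big|\int_{\{\varrho<|x-y|<\varrho'\}}\frac{J(Df)}{|x-y|^{N+sp}}\,dy\Big|\le C'r^{-sp},
\]
where $C'$ depends only on $C,n,N,p,s$. The integral converges as $\varrho\to0$.
\end{lemma}

\begin{proof}
Use the variable $h=(y-x)/r$. Let $\delta$ be the distance from $d(x)/r$ to the set where the derivative of the profile vanishes. As a function of $h$, $f$ satisfies
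\[
|\nabla f(0)|\asymp\delta^{n-1},\qquad|\nabla f(h)|\le C'(\delta+|h|)^{n-1},\qquad|\nabla^2f(h)|\le C'(\delta+|h|)^{n-2}.
\]
For $|h|\ge\delta$ we have $|Df|\le C'|h|^n$, and $|h|^{n(p-1)-N-sp}$ is integrable near $0$.

For $|h|<\delta$ we subtract the odd function $J(-\nabla f(0)\cdot h)$. We use the bound $|J(\xi+\xi')-J(\xi)|\le\gamma|\xi'|(|\xi|+|\xi'|)^{p-2}$ and the integrability of $|e\cdot h|^{p-2}$ over spheres, for unit vectors $e$. The spherical mean of the absolute value of the difference is then at most $C'\delta^{(n-1)(p-2)+n-2}|h|^p$. This region contributes at most $C'\delta^{n(p-1)-sp}\le C'$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thmN}]
\textbf{Step 1: Scales.} For $\lambda\in(0,1/20)$ and $j\ge1$, put $d_j=\lambda^j$ and
\[
S_j=\{3d_j<d<6d_j\},\qquad S_j'=\{4d_j<d<5d_j\}.
\]
There is $c_1=c_1(N)>0$ such that $c_1|S'_{j+1}\cap B_{10d_j}(x)|\ge6\lambda d_j^N$ for all $x\in S_j$. Let $C_*=\max\{1,8c_1|B_{10}|\}$, and define $\theta$ by
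\[
\theta^{p-1}=C_*\lambda^{sp-1}.
\]
Since $sp>1$, we have $\theta\to0$ as $\lambda\to0$. We can therefore fix $\lambda$ so that $C_*\theta<1$ and so that $C_*\lambda^{-1}\theta^{-q}=6\nu$ for an integer $\nu\ge1$. Set
\[
A_j=\theta^j,\qquad R_j=A_j^{p-1}d_j^{-sp},\qquad\tau_j=A_j^q/R_j .
\]
Then
\begin{equation}\label{scales}
R_{j+1}=C_*R_j/\lambda,\qquad\tau_j=6\nu\tau_{j+1},\qquad A_j^pd_j^{1-sp}=(C_*\theta)^j .
\end{equation}
Also $A_j=d_j^\alpha$, where $0<\alpha(p-1)\le sp-1$. By rescaling time and the kernel, we may assume $T=6\tau_1$.

Let $W(\xi,\zeta)=(\xi+\zeta)^{1/q}-\xi^{1/q}$. For fixed $\zeta>0$ and $\xi\to\infty$, this tends to $0$ if $q>1$ and to $\infty$ if $q<1$. So we can choose $\xi_1,\xi_2\ge2$ with
\begin{equation}\label{lift}
\theta\,W(\xi_2,\tfrac12)\ge2W(\xi_1,1).
\end{equation}

\smallskip
\textbf{Step 2: Cycles.} A cycle of generation $j$ is a time interval divided into six phases of length $\tau_j$. The interval $[0,T]$ is the only cycle of generation $1$. The second phase of each cycle of generation $j$ is divided into $\nu$ cycles of generation $j+1$.

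Let $X_j(t)$ be continuous, affine on each phase, and zero outside the cycles of generation $j$. In each cycle, it goes from $0$ to $\xi_1$ in phase 1 and equals $\xi_1$ in phase 2. It goes to $\xi_2$ in phase 3, equals $\xi_2$ in phases 4 and 5, and returns to $0$ in phase 6.

Let $\iota_j(t)$ be the indicator function of the fourth phases of generation $j$. In each cycle, let $Z_j$ vanish at the start of phase 2 and satisfy
\[
\tau_jZ_j'=6\iota_{j+1}-\tfrac18,\quad-\tfrac18,\quad-\tfrac14,\quad-1\qquad\text{in phases }2,3,4,5\text{ respectively.}
\]
Its values at the ends of these phases are $\frac78,\frac34,\frac12,-\frac12$. Put $Z_j=0$ at all other times. Then $Z_j\le1$, the function $(Z_j)_+$ is Lipschitz, and $Z_j\ge\frac12$ in phase 4.

With a large constant $G$ to be chosen, define
\begin{gather*}
g=G\sum_jA_j\big[\phi(-d/d_j)-\phi(-d/d_j-8)\big],\qquad v=g+\sum_jA_jX_j^{1/q}\phi(d/d_j),\\
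z=\sum_jA_j^q\big(Z_j-1+\psi(d/d_j)\big)_+,\qquad u=\beta^{-1}(\beta(v)+z).
\end{gather*}
In each sum the terms have disjoint supports, and the $j$-th term of $z$ vanishes outside $S_j$. Whenever that term is nonzero, $X_j\ge2$.

The $j$-th pieces of $g$, $v$ and $u$ have size $O(A_j)$ and Lipschitz constant $O(A_j/d_j)$, and their supports have measure $O(d_j)$. So the $p$-th powers of their $W^{s,p}$ norms are $O(A_j^pd_j^{1-sp})$. By \eqref{scales}, $g$ is a H\"older continuous exterior datum and $u,v\in\mathcal W$. Both functions equal $g$ outside $E$ and vanish in $E$ at $t=0$. Moreover $u\ge v$ and $u\ne v$.

Below, $C$ denotes constants independent of $j$, $G$ and the parameter $\varepsilon$ introduced next. Constants $C_G$ may also depend on $G$.

\smallskip
\textbf{Step 3: The kernel.} We take $K=\varepsilon|x-y|^{-N-sp}+K_1+K_2$, and write accordingly $\LL=\varepsilon\LL_0+\LL_1+\LL_2$. The kernels $K_1$ and $K_2$ are extended symmetrically, and they are zero wherever they are not specified.

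Suppose that $\iota_{j+1}(t)=1$, $x\in S_j$, $y\in S'_{j+1}$ and $|x-y|<10d_j$. By \eqref{lift},
\[
(u-v)(y)\ge A_{j+1}W(\xi_2,\tfrac12)\ge2A_jW(\xi_1,1),\qquad(u-v)(x)\le A_jW(\xi_1,1).
\]
Hence $F:=J(u(y)-u(x))-J(v(y)-v(x))$ lies between $A_j^{p-1}/C$ and $CA_j^{p-1}$. For such $(x,y,t)$ we put
\[
K_1=\frac{c_1R_j}{\lambda d_j^NF}\le C|x-y|^{-N-sp}.
\]
By the choice of $c_1$ and $C_*$, at these times
\[
\LL_1u-\LL_1v\le-6R_j\ \text{ on }S_j,\qquad\LL_1u-\LL_1v\le\tfrac18R_{j+1}\ \text{ on }S_{j+1}.
\]
On $S_j\cap\{z>0\}$ we have $\partial_tz=R_j\tau_jZ_j'$ a.e. Checking phases 2--5 in turn, we obtain
\begin{equation}\label{slack}
\partial_tz+\LL_1u-\LL_1v\le-\tfrac18R_j\quad\text{a.e.\ on }S_j\cap\{z>0\}.
\end{equation}

Divide $E$ into the zones $E_1=\{d>10d_2\}$ and $E_j=\{10d_{j+1}<d\le10d_j\}$, $j\ge2$. Let $\LL_0^\varrho$ be $\LL_0$ restricted to $|x-y|>\varrho$. We claim that, for all $\varrho>0$,
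\begin{equation}\label{L0}
|\LL_0^\varrho v|\le C_GR_j\ \text{ on }E_j,\qquad\LL_0^\varrho u\le C_GR_j\ \text{ on }S_j\cap\{z>0\}.
\end{equation}
The region $|x-y|>d_{j+1}$ is controlled by $|u|+|v|\le C_G|d|^\alpha$ and $\alpha(p-1)<sp$. In $B_{d_{j+1}}(x)$ only the $j$-th piece of $v$ is present, and Lemma \ref{flat} applies. If $x\in S_j$ and $z(x,t)>0$, then in this ball
\[
u\ge A_j\big(X_j+Z_j-1+\psi(d/d_j)\big)^{1/q},
\]
with equality at $x$. The expression in parentheses is at least $1$, so Lemma \ref{flat} applies to the right-hand side. This proves \eqref{L0}.

Assume $\varepsilon C_G\le1$. Then $f:=\partial_t\beta(v)+\varepsilon\LL_0v+\LL_1v$ satisfies $|f|\le CR_j$ on $E_j$. For $x\in E_j$, let $Y(x,t)$ be the intersection of $B_{d(x)+20d_j}(x)$ with
\[
\{2d_j<-d<7d_j\}\ \text{ if }f(x,t)\ge0,\qquad\{10d_j<-d<15d_j\}\ \text{ if }f(x,t)<0 .
\]
On these two sets $g=GA_j$ and $g=-GA_j$, respectively. Also $|Y(x,t)|\ge d_j^N/C$, and $|x-y|\le Cd_j$ for $y\in Y(x,t)$. For large $G$ we put
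\[
K_2(x,y,t)=\frac{|f(x,t)|}{|Y(x,t)|\,|v(x,t)-g(y)|^{p-1}}\le C|x-y|^{-N-sp},\qquad y\in Y(x,t).
\]
Then $K$ satisfies \eqref{ker}, and $\LL_2v=-f$ in $E$. Thus $v$ is a weak solution to \eqref{CD} with $u_0=0$. Since $0\le v\le u\le CA_j$ on $E_j$, we also have
\begin{equation}\label{L2}
|\LL_2u-\LL_2v|\le|f|\sup_{y\in Y(x,t)}\Big|\frac{J(u(x)-g(y))}{J(v(x)-g(y))}-1\Big|\le\frac CGR_j\quad\text{on }E_j .
\end{equation}

\smallskip
\textbf{Step 4: Conclusion.} Let $\LL^\varrho=\varepsilon\LL_0^\varrho+\LL_1+\LL_2$. By \eqref{slack}, \eqref{L0} and \eqref{L2}, a.e.\ on $S_j\cap\{z>0\}$,
\[
\partial_tz+\LL^\varrho u-\LL^\varrho v\le\Big(-\frac18+\frac CG+2\varepsilon C_G\Big)R_j\le0,
\]
if we first choose $G$ large and then $\varepsilon$ small. On $\{z=0\}$ we have $\partial_tz=0$ a.e. There also $\LL^\varrho u\le\LL^\varrho v$, because $u(x)=v(x)$ and $u\ge v$ everywhere. So $\partial_tz+\LL^\varrho u-\LL^\varrho v\le0$ a.e.\ in $E_T$.

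Multiply by a nonnegative test function, integrate, and let $\varrho\to0$. Since $v$ is a solution, $u$ is a weak subsolution. Proposition \ref{exist} now gives a weak solution $U\ge u$ to \eqref{CD} with $u_0=0$ and the same $g$. As $u>v$ on a set of positive measure, $U\ne v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL83} H.~W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z. 183 (1983), 311--341.

\bibitem{A86} M. Artola, Sur une classe de probl\`emes paraboliques quasi-lin\'eaires, Boll. Un. Mat. Ital. B (6) 5 (1986), 51--70.

\bibitem{B77} A. Bamberger, \'Etude d'une \'equation doublement non lin\'eaire, J. Funct. Anal. 24 (1977), 148--155.

\bibitem{BDG23} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, H\"older continuity of the gradient of solutions to doubly non-linear parabolic equations, arXiv:2305.08539.

\bibitem{BS24} V. B\"ogelein and M. Strunk, A comparison principle for doubly nonlinear parabolic partial differential equations, Ann. Mat. Pura Appl. 203 (2024).

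\bibitem{C99} J. Carrillo, Entropy solutions for nonlinear degenerate problems, Arch. Ration. Mech. Anal. 147 (1999), 269--361.

\bibitem{CDS26} F.~M. Cassanello, F. De Filippis and C. Stanko, No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations, arXiv:2611.39914.

\bibitem{G85} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, Boston, 1985.

\bibitem{KMNY24} N. Kato, M. Misawa, K. Nakamura and Y. Yamaura, Existence for doubly nonlinear fractional $p$-Laplacian equations, Ann. Mat. Pura Appl. 203 (2024).

\bibitem{KKL19} J. Korvenp\"a\"a, T. Kuusi and E. Lindgren, Equivalence of solutions to fractional $p$-Laplace type equations, J. Math. Pures Appl. 132 (2019), 1--26.

\bibitem{LL22} E. Lindgren and P. Lindqvist, On a comparison principle for Trudinger's equation, Adv. Calc. Var. 15 (2022), 401--415.

\bibitem{LPT94} P.-L. Lions, B. Perthame and E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, J. Amer. Math. Soc. 7 (1994), 169--191.

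\bibitem{MRT16} J.~M. Maz\'on, J.~D. Rossi and J. Toledo, Fractional $p$-Laplacian evolution equations, J. Math. Pures Appl. 105 (2016), 810--844.

\bibitem{O96} F. Otto, $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations, J. Differential Equations 131 (1996), 20--38.

\bibitem{PQRV12} A. de Pablo, F. Quir\'os, A. Rodr\'iguez and J.~L. V\'azquez, A general fractional porous medium equation, Comm. Pure Appl. Math. 65 (2012), 1242--1284.

\bibitem{SSYa} M. Savchenko, I. Skrypnik and Y. Yevgenieva, Harnack-type inequalities for nonlocal doubly nonlinear parabolic equations, arXiv:2610.23261.

\bibitem{SSYb} M. Savchenko, I. Skrypnik and Y. Yevgenieva, Harnack-type inequalities for nonlocal parabolic equations in the upper fast-diffusion range, arXiv:2610.29553.

\bibitem{SSYc} M. Savchenko, I. Skrypnik and Y. Yevgenieva, On the continuity of solutions to nonlocal doubly nonlinear parabolic equations with mixed regimes, arXiv:2612.07582.

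\bibitem{SZ26} B. Shang and C. Zhang, Integral Harnack-type estimates and the rate of extinction for nonlocal doubly nonlinear parabolic equations, arXiv:2610.41329.

\bibitem{S26} M. Strunk, A comparison principle for a class of doubly nonlinear parabolic fractional partial differential equations, arXiv:2606.31618.

\bibitem{V16} J.~L. V\'azquez, The Dirichlet problem for the fractional $p$-Laplacian evolution equation, J. Differential Equations 260 (2016), 6038--6056.

\end{thebibliography}

\end{document}
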